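\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{lmodern}
\usepackage{geometry}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\renewcommand{\P}{\mathcal P}
\newcommand{\uf}{\underline f}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Consensus near the global minimizer]{A short proof of convergence for\\ mean-field consensus-based optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the convergence result of Carrillo, Choi, Totzeck and Tse for consensus-based optimization. One covariance identity and one monotone quantity yield their concentration theorem with its original hypotheses and constants. The same argument puts the consensus point near the global minimizer, for initial data of any variance, if the cost function is convex near that minimizer. A second elementary argument treats arbitrary minimizers interior to a compact initial support. Neither condition appears in the original approximation theorem. An example shows that without them its conclusion can fail for the parameters prescribed in its proof.
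\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many derivative-free methods for global optimization move a population of agents towards the best positions found among them. Consensus-based optimization, introduced by Pinnau, Totzeck, Tse and Martin \cite{PTTM}, is a method of this kind that can be studied through a mean-field equation. Given a cost function $f\colon\R^d\to\R$ and parameters $\alpha,\lambda,\sigma>0$, a typical agent follows
\begin{equation}\label{eq:sde}
 dX_t=-\lambda(X_t-m_t)\,dt+\sigma|X_t-m_t|\,dW_t,\qquad m_t=m_f[\rho_t],\qquad \rho_t=\law(X_t),
\end{equation}
where $W$ is a Brownian motion in $\R^d$ and
\[
 m_f[\rho]=\frac{\int x\,w\,d\rho}{\int w\,d\rho},\qquad w=e^{-\alpha(f-\uf)}\in(0,1],\qquad \uf=\inf f.
\]
We denote the mean, half the variance, and the total weight by
\[
 E_t=\int x\,d\rho_t,\qquad V_t=\frac12\int|x-E_t|^2d\rho_t,\qquad z_t=\int w\,d\rho_t.
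\]

The main result of Carrillo, Choi, Totzeck and Tse \cite{CCTT} concerns $f\in\C^2(\R^d)$ with
\begin{equation}\label{eq:class}
 \uf>0,\qquad \|\nabla^2f\|_\infty\le c_f,\qquad \Delta f\le c_0+c_1|\nabla f|^2,\qquad c_0,c_1>0,
\end{equation}
and has two parts. Put $K=V_0$, $b_0=e^{-\alpha\uf}z_0$ and $b_1=2\alpha e^{-2\alpha\uf}(c_0\sigma^2+2\lambda c_f)$. The \emph{concentration theorem} \cite[Theorem~4.1]{CCTT} says that $\rho_t$ converges exponentially fast to a Dirac mass $\delta_{\tilde x}$ if
\begin{equation}\label{eq:original}
 b_1<\tfrac34,\qquad 2\lambda b_0^2-K-2d\sigma^2b_0e^{-\alpha\uf}\ge0.
\end{equation}
The \emph{approximation theorem} \cite[Theorem~4.2]{CCTT} assumes also that $f$ has a unique global minimizer $x_*\in\supp\rho_0$. It says that $\tilde x$ can be brought arbitrarily close to $x_*$ by taking $\alpha$ large and choosing $(\lambda,\sigma)$ suitably. The choice made in its proof is
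\begin{equation}\label{eq:choice}
 2\lambda b_0^2-K-2d\sigma^2b_0\ge0.
\end{equation}

That proof has a gap. It needs $b_1\to0$ as $\alpha\to\infty$. However, each of \eqref{eq:original} and \eqref{eq:choice} forces $2\lambda\ge Ke^{2\alpha\uf}$, and hence $b_1\ge2\alpha c_fK$. The argument therefore applies only to initial data whose variance is $O(1/\alpha)$. Later work refers to this restriction as well-preparedness.

The closest earlier proof is that of Carrillo, Jin, Li and Zhu \cite[Section~3.1]{CJLZ}. They adapt \cite{CCTT} to componentwise noise and bound $f(\tilde x)$ explicitly, still for well-prepared data. Ha, Jin and Kim \cite{HJK} obtain a result of this type for a particle system. Fornasier, Klock and Riedl \cite{FKR} allow general data and any $d\sigma^2<2\lambda$. They combine a quantitative Laplace principle, a lower bound for the mass near $x_*$ and a stopping-time argument, and their conclusion holds at a finite time. Gerber, Hoffmann, Kim and Vaes \cite{GHKV} work on the infinite horizon with noise exponentially small in $\alpha$. Bianchi, Dragomir and Priser \cite{BDP} prove long-time bounds for a clipped model with additive noise, Gaussian data and $f$ strongly convex near $x_*$. They note that the long-time behavior of \eqref{eq:sde} without well-preparedness was unknown.

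Our proof occupies Section~\ref{sec:main}. From \cite{CCTT} we take the idea of following $V_t$ and $z_t$ together, and Theorem~\ref{thm:concentration} has the form used in \cite{CJLZ}. The new step is to write the derivative of $z_t^2$ with two independent agents, by the classical symmetrization of a covariance. This handles drift and diffusion in one line and makes a linear combination of $z_t^2$ and $V_t$ monotone. The concentration theorem follows as stated (Corollary~\ref{cor:original}). The same formula shows that the drift can lower $z_t$ only through pairs of agents between which $f$ is not convex, and that each pair counts with its two weights. If $f$ is convex near $x_*$, these weights are exponentially small. The approximation theorem then follows for fixed $\rho_0$ with no further estimate on the dynamics (Theorem~\ref{thm:approximate}).

Section~\ref{sec:degenerate} deals with minimizers near which $f$ need not be convex. There we prove the approximation theorem when $x_*$ is interior to a compact initial support. We also give a pair $(f,\rho_0)$ that satisfies all hypotheses of \cite{CCTT} and for which $\tilde x$ stays away from $x_*$, for all large $\alpha$ and all parameters obeying \eqref{eq:choice}.

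Thus we do not prove the approximation theorem in its printed generality, and with the parameters \eqref{eq:choice} it is false in that generality. We leave open whether stronger noise rescues it outside our two cases.

\section{Large Time Behavior of the Mean-field Equation}\label{sec:main}

\begin{assumption}\label{ass:f}
The function $f\in\C^2(\R^d)$ is bounded below, and its Hessian has operator norm at most $c_f$ everywhere.
\end{assumption}

This assumption is in force from now on. Our statements apply to every solution of \eqref{eq:sde} with $\rho\in\C([0,\infty),\P_2(\R^d))$, where $\P_2$ carries the Wasserstein distance $W_2$. Such a solution exists, and its law is unique, if $\rho_0$ has a finite fourth moment and $f$ attains its minimum and is either bounded or of quadratic growth at infinity \cite[Theorems~3.1 and~3.2]{CCTT}. We use no other result of \cite{CCTT}.

Taylor's formula at $x-\nabla f(x)/c_f$ gives $|\nabla f|^2\le2c_f(f-\uf)$. Hence $|\nabla w|\le\sqrt{\alpha c_f}$ and $\nabla^2w$ is bounded, so we may take expectations in It\^o's formula for $w(X_t)$.

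\subsection{Two differential inequalities}
Let $\theta,c\ge0$ be constants such that, for all $x,y\in\R^d$,
\begin{equation}\label{eq:theta}
 w(x)w(y)\,\big(\nabla f(x)-\nabla f(y)\big)\cdot(x-y)\ge-\theta|x-y|^2,\qquad \Delta f\le c+\alpha|\nabla f|^2.
\end{equation}
The values $\theta=c_f$ and $c=dc_f$ are always admissible.

\begin{lemma}\label{lem:ode}
With $b=2\alpha(2\lambda\theta+\sigma^2c)$, we have
\begin{equation}\label{eq:ode}
 \E|X_t-m_t|^2\le\frac{2V_t}{z_t},\qquad
 \frac{d}{dt}V_t\le-\Big(2\lambda-\frac{d\sigma^2}{z_t}\Big)V_t,\qquad
 \frac{d}{dt}z_t^2\ge-bV_t.
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $t$. The vector $z(m-E)$ is the covariance of $X$ and $w(X)$. Since $0<w\le1$, the variance of $w(X)$ is at most $z(1-z)$. The Cauchy--Schwarz inequality gives
\[
 \E|X-m|^2=2V+|m-E|^2\le2V+2V\,\frac{1-z}{z}=\frac{2V}{z}.
\]
Let $Y$ be an independent copy of the process $X$, so that $4V=\E|X-Y|^2$. The drift of $X-Y$ is $-\lambda(X-Y)$. Therefore $V'=-2\lambda V+\frac12d\sigma^2\,\E|X-m|^2$, and the second inequality follows.

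Since $\nabla w=-\alpha w\nabla f$ and $\Delta w\ge-\alpha cw$, It\^o's formula gives
\begin{equation}\label{eq:ito}
 z'\ge\alpha\,\E\big[w(X)\,G(X)\cdot(X-m)\big],\qquad G(x)=\lambda\nabla f(x)-\tfrac12\sigma^2c\,(x-m).
\end{equation}
Multiply by $2z$, insert $z(x-m)=\E[w(Y)(x-Y)]$, and symmetrize in $X$ and $Y$:
\[
 (z^2)'\ge\alpha\,\E\big[w(X)w(Y)\,(G(X)-G(Y))\cdot(X-Y)\big]
 \ge-\alpha\big(\lambda\theta+\tfrac12\sigma^2c\big)\,4V=-bV.\qedhere
\]
\end{proof}

\subsection{Concentration}

\begin{theorem}\label{thm:concentration}
Suppose that $q:=2(\lambda-d\sigma^2/z_0)>0$ and $bV_0<\frac34qz_0^2$. Then $V_t\le V_0e^{-qt}$. There is a point $\tilde x$ such that $|E_t-\tilde x|$, $|m_t-\tilde x|$ and $W_2(\rho_t,\delta_{\tilde x})$ are $O(e^{-qt/2})$, and
\begin{equation}\label{eq:value}
 f(\tilde x)\le\uf+\frac1\alpha\log\frac{2}{z_0}.
\end{equation}
\end{theorem}

\begin{proof}
As long as $z_t\ge z_0/2$, Lemma~\ref{lem:ode} gives $V_t'\le-qV_t$. So $z_t^2-(b/q)V_t$ is nondecreasing, and
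\[
 z_t^2\ge z_0^2-(b/q)V_0>z_0^2/4.
\]
Hence $z_t$ never reaches $z_0/2$, and $V_t\le V_0e^{-qt}$ for all $t$.

Now $E_t'=\lambda(m_t-E_t)$ and $|m_t-E_t|^2\le4V_t/z_0$. Thus $E_t$ and $m_t$ converge to a common limit $\tilde x$ at the stated rate. The same holds for $\rho_t$, because $W_2^2(\rho_t,\delta_{\tilde x})=2V_t+|E_t-\tilde x|^2$. Finally, $w$ is bounded and continuous, so $w(\tilde x)=\lim z_t\ge z_0/2$. This is \eqref{eq:value}.
\end{proof}

The concentration theorem of \cite{CCTT} is a special case. The constant $b_1$ is introduced in \cite[Lemma~4.1]{CCTT} under the condition $\alpha\ge c_1$. We assume this in the proof and remove it in the remark that follows.

\begin{corollary}\label{cor:original}
Under \eqref{eq:class} and \eqref{eq:original}, we have $V_t\le V_0e^{-qt}$ with
\[
 q=2\big(\lambda-(d\sigma^2/b_0)e^{-\alpha\uf}\big)\ge K/b_0^2.
\]
Moreover, $E_t$ and $m_t$ converge to a common limit $\tilde x$, which satisfies \eqref{eq:value}.
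\end{corollary}

\begin{proof}
The second condition in \eqref{eq:original} reads $K\le qb_0^2$. If $K=0$, then $V_t\equiv0$ by \eqref{eq:ode}, and $\rho_t$ is a fixed Dirac mass. Otherwise $q>0$. Take $\theta=c_f$ and $c=c_0$, so that $b=e^{2\alpha\uf}b_1$. Then $bK\le b_1qz_0^2<\frac34qz_0^2$, and Theorem~\ref{thm:concentration} applies.
\end{proof}

\begin{remark}\upshape
The corollary also holds for $\alpha<c_1$. Let $K>0$ and take $c=dc_f$ in \eqref{eq:ito}. We may replace $G(X)$ there by $G(X)-G(m)$, since $\E[w(X)(X-m)]=0$. As $\E[w(X)|X-m|^2]\le\E[w(X)|X-E|^2]\le2V$, we get $z'\ge-aV$ with $a=\alpha c_f(2\lambda+d\sigma^2)$. Hence $2\lambda z-d\sigma^2\log z-aV$ is nondecreasing while $z\ge z_0/2$. Put $s=d\sigma^2/\lambda<z_0\le1$. Reaching $z_0/2$ would require $aK\ge\lambda(z_0-s\log2)$. But $4\alpha\lambda c_fe^{-2\alpha\uf}<\frac34$ and $K\le qb_0^2$ give
\[
 aK<\tfrac34\lambda\big(1+\tfrac s2\big)(z_0-s)\le\lambda\big(z_0-\tfrac78s\big).
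\]
So $z_t>z_0/2$ for all $t$, which is all that the proof of Theorem~\ref{thm:concentration} needs.
\end{remark}

\subsection{Location of the consensus point}

\begin{assumption}\label{ass:min}
There is $x_*\in\supp\rho_0$ with $f(x_*)=\uf$, and
\[
 \delta(r):=\inf\{f(x)-\uf\,:\,|x-x_*|\ge r\}>0\qquad\text{for all }r>0.
\]
\end{assumption}

This is the sense in which uniqueness of the minimizer is used at the end of the proof of \cite[Lemma~4.2]{CCTT}. It follows from uniqueness whenever $\liminf_{|x|\to\infty}f(x)>\uf$. For each $\eta>0$ the set $\{f<\uf+\eta\}$ has positive $\rho_0$-mass, and $w\ge e^{-\alpha\eta}$ on it. This gives the Laplace principle
\begin{equation}\label{eq:laplace}
 z_0=e^{-o(\alpha)}\qquad\text{as }\alpha\to\infty.
\end{equation}

\begin{theorem}\label{thm:approximate}
Let Assumption~\ref{ass:min} hold, and let $f$ be convex on some ball $B_r(x_*)$. For every $\e>0$ there is $\alpha_0$ with the following property. If $\alpha\ge\alpha_0$ and
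\begin{equation}\label{eq:noise}
 d\sigma^2\le\lambda z_0^2/\alpha^2,
\end{equation}
then $V_t\le V_0e^{-\lambda t}$, and $\rho_t\to\delta_{\tilde x}$ exponentially fast in $W_2$ with $\tilde x\in B_\e(x_*)$.
\end{theorem}

\begin{proof}
If $x$ and $y$ both lie in $B_r(x_*)$, then $(\nabla f(x)-\nabla f(y))\cdot(x-y)\ge0$. Otherwise $w(x)w(y)\le e^{-\alpha\delta(r)}$. So \eqref{eq:theta} holds with $\theta=c_fe^{-\alpha\delta(r)}$ and $c=dc_f$. For $\alpha\ge2$, condition \eqref{eq:noise} gives $q\ge\lambda$ and
\[
 \frac{bV_0}{qz_0^2}\le2c_fV_0\Big(\frac{2\alpha e^{-\alpha\delta(r)}}{z_0^2}+\frac1\alpha\Big).
\]
The right-hand side tends to $0$ by \eqref{eq:laplace}, so Theorem~\ref{thm:concentration} applies for large $\alpha$. By \eqref{eq:value} and \eqref{eq:laplace}, $f(\tilde x)-\uf<\delta(\e)$ for large $\alpha$, and then $|\tilde x-x_*|<\e$.
\end{proof}

\begin{remark}\upshape
The convexity hypothesis holds whenever $\nabla^2f(x_*)$ is invertible, and it places no restriction on the other local minima. The theorem covers the parameters of \cite{CCTT}. Indeed, \eqref{eq:choice} gives $d\sigma^2\le\lambda z_0e^{-\alpha\uf}$, which implies \eqref{eq:noise} for large $\alpha$ when $\uf>0$.
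\end{remark}

\section{Degenerate Minimizers and a Counterexample}\label{sec:degenerate}

We now ask what remains true without convexity near $x_*$. We keep Assumption~\ref{ass:min}, translate so that $x_*=0$, and suppose that $|X_0|\le R$. Fix $M\ge1$ with $f-\uf\le M$ on $\overline B_{R+1}$, and put $\zeta=e^{-\alpha M}$. We consider parameters with
\begin{equation}\label{eq:small}
 \sigma^2\le\lambda\zeta^7.
\end{equation}
Rescaling time preserves $\sigma^2/\lambda$, so we take $\lambda=1$.

\subsection{Reduction to a translation}
Under \eqref{eq:small}, $\rho_t$ is close to a contracted and translated copy of $\rho_0$. Following the decomposition used for additive noise in \cite[Proposition~1]{BDP}, define
\[
 y_t'=m_t-y_t,\quad y_0=0,\qquad \xi_t=y_t+e^{-t}X_0,\qquad \hat m_t=m_f[\law(\xi_t)].
\]

\begin{lemma}\label{lem:reduction}
For all large $\alpha$ and all $\sigma$ satisfying \eqref{eq:small}, we have
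\begin{equation}\label{eq:reduction}
 |m_t-\hat m_t|\le\zeta^{3/2}e^{-t/2},\qquad |y_t'|\le Re^{-t}+\zeta^{3/2}e^{-t/2},\qquad|\xi_t|\le R+1
\end{equation}
for $t\ge0$. Moreover, $\rho_t\to\delta_{\tilde x}$ exponentially fast in $W_2$, where $\tilde x=\lim y_t$.
\end{lemma}

\begin{proof}
Constants $C$ depend only on $d$, $c_f$ and $R$. We have $z_0\ge\zeta$. As long as $z_t\ge\zeta/2$, Lemma~\ref{lem:ode} gives $V_t\le V_0e^{-t}$ and $\E|X_t-m_t|^2\le Ce^{-t}/\zeta$. By the It\^o isometry,
\[
 N_t:=X_t-\xi_t=\sigma\int_0^te^{s-t}|X_s-m_s|\,dW_s\qquad\text{satisfies}\qquad \E|N_t|^2\le C\zeta^6e^{-t}.
\]
Since $\E[(\xi_t-\hat m_t)w(\xi_t)]=0$ and $|\xi_t-\hat m_t|\le2R$,
\[
 z_t|m_t-\hat m_t|=\big|\E\big[N_tw(X_t)+(\xi_t-\hat m_t)(w(X_t)-w(\xi_t))\big]\big|\le C\alpha\zeta^3e^{-t/2}.
\]
This proves the first bound for large $\alpha$. The second follows from $|\hat m_t-y_t|\le Re^{-t}$, and the third by integration. Consequently $z_t\ge\E w(\xi_t)-C\alpha\zeta^3\ge\zeta-C\alpha\zeta^3>\zeta/2$. So $z_t$ never reaches $\zeta/2$, and the bounds hold for all $t$. The last claim follows from $X_t=y_t+e^{-t}X_0+N_t$.
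\end{proof}

\subsection{Minimizers interior to the initial support}
Here we use the observation of \cite{FKR} that the weighted mean stays near $x_*$ as long as some mass does. For the copy $\xi_t$, that mass can be read off from $\rho_0$.

\begin{theorem}\label{thm:interior}
Let Assumption~\ref{ass:min} hold, and let $\supp\rho_0$ be compact with $x_*$ in its interior. For every $\e>0$ there is $\alpha_0$ such that, if $\alpha\ge\alpha_0$ and \eqref{eq:small} holds, then $\rho_t\to\delta_{\tilde x}$ exponentially fast in $W_2$ with $\tilde x\in B_\e(x_*)$.
\end{theorem}

\begin{proof}
Let $\overline B_r\subset\supp\rho_0$. Choose $T>0$ with $Re^{-T}\le\e/2$, and set $\eta=\min\{\e/4,re^{-T}\}$. Put $\delta=\delta(\eta/4)$, and choose $s>0$ with $f-\uf\le\delta/2$ on $B_s$. Covering $\overline B_r$ by finitely many balls of radius $s/2$ centered in it shows that $p:=\inf_{|a|\le r}\rho_0(B_s(a))>0$.

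Suppose that $t\le T$ and $|y_t|\le\eta$. Then $\xi_t=e^{-t}(X_0-a)$ with $a=-e^ty_t\in\overline B_r$, so $\xi_t\in B_s$ with probability at least $p$. By Lemma~\ref{lem:reduction},
\[
 |m_t|\le|\hat m_t|+\zeta^{3/2}\le\frac\eta4+\frac{R+1}{p}\,e^{-\alpha\delta/2}+\zeta^{3/2}\le\frac\eta2
\]
for large $\alpha$. Since $y_t=\int_0^te^{\tau-t}m_\tau\,d\tau$, it follows that $|y_t|$ cannot reach $\eta$ on $[0,T]$. Integrating the bound on $y_t'$ from $T$ onwards gives $|\tilde x|\le\eta+Re^{-T}+2\zeta^{3/2}<\e$ for large $\alpha$.
\end{proof}

\subsection{Consensus away from the minimizer}
Let $d=2$, and define
\[
 g(x)=\frac{x_1^2-x_2^2}{|x|}-|x|^2,\quad g(0)=0,\qquad h=g^4+|x|^{10},\qquad f=8-e^{-h}.
\]
The derivatives of $g^4$ of order $k\le2$ are $O(|x|^{4-k})$ near the origin, so $f\in\C^2(\R^2)$. The derivatives of $h$ grow polynomially and $h\ge|x|^{10}$, so $\nabla^2f$ is bounded. Thus $f$ is bounded and satisfies \eqref{eq:class}, with $\uf=7$ and $x_*=0$.

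Let $X_0=(A,\pm A)$, with $A$ uniform on $[0,1]$ and an independent fair sign. Assumption~\ref{ass:min} holds, and we may take $M=1$. Condition \eqref{eq:choice} gives $2\sigma^2\le\lambda b_0\le\lambda e^{-7\alpha}$, so it implies \eqref{eq:small}.

The support of $\rho_0$ is a V with its tip at $x_*$. After a shift by $a$ to the right, its arms cross the two valleys of $f$ at distance of order $\sqrt a$ from the tip. The shift then grows at speed of order $\sqrt a$, however large $\alpha$ is.

\begin{theorem}\label{thm:example}
For this pair $(f,\rho_0)$ there is $\e_0>0$ such that, for all large $\alpha$ and all parameters satisfying \eqref{eq:small}, we have $\rho_t\to\delta_{\tilde x}$ with $|\tilde x-x_*|\ge\e_0$.
\end{theorem}

\begin{proof}
The data are invariant under $x_2\mapsto-x_2$. By uniqueness so is $\rho_t$, and therefore $y_t=(a_t,0)$. Then $\xi_t=(a_t+U,\pm U)$ with $U$ uniform on $[0,e^{-t}]$. Lemma~\ref{lem:reduction} gives convergence, as well as
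\[
 a_t'\ge u_t-\zeta^{3/2}e^{-t/2},\qquad u_t:=\frac{\E[Uw(\xi_t)]}{\E[w(\xi_t)]}\ge\frac{\zeta e^{-t}}{2}.
\]
For large $\alpha$ we conclude that
\begin{equation}\label{eq:shift}
 a_t'\ge u_t/2>0\quad\text{on }[0,1],\qquad \tilde x_1\ge a_1-2\zeta^{3/2}.
\end{equation}

Consider $x=(a+k\sqrt a,\pm k\sqrt a)$ with $0\le k\le1$ and small $a>0$. We have
\[
 \frac{x_1^2-x_2^2}{|x|}=a\,\frac{|x_1|+|x_2|}{|x|}\in[a,\sqrt2\,a],\qquad |x|^2=2k^2a+O(a^{3/2}).
\]
For small $a$, it follows that $g\ge3a/4$ if $k\in I=[0,\frac14]$, and that $|g|\le a/2$ if $k\in J=[\frac34,\frac56]$. Also $|x|^{10}=O(a^5)$. Hence there is $\bar a\in(0,e^{-2})$, independent of $\alpha$, such that for $a\le\bar a$ every value of $w$ with $k\in J$ exceeds every value with $k\in I$.

Now let $0<t\le1$ and $a_t\le\bar a$. The variable $k=U/\sqrt{a_t}$ is uniform on an interval containing $[0,1]$, and $|J|=|I|/3$. After weighting by $w(\xi_t)$, the event $k\in I$ therefore has probability at most $3/4$. This gives $u_t\ge\sqrt{a_t}/16$, and so $(\sqrt{a_t})'\ge1/64$ by \eqref{eq:shift}. Since $a_t$ increases on $[0,1]$, we obtain $a_1\ge\min\{\bar a,64^{-2}\}=:2\e_0$. The second inequality in \eqref{eq:shift} gives $\tilde x_1\ge\e_0$ for large $\alpha$.
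\end{proof}

In particular, convexity near $x_*$ cannot be dropped from Theorem~\ref{thm:approximate}, and the interior condition cannot be dropped from Theorem~\ref{thm:interior}.

\begin{thebibliography}{9}

\bibitem{BDP}
Pascal Bianchi, Radu-Alexandru Dragomir, and Victor Priser.
\newblock Consensus-based optimization beyond finite-time analysis.
\newblock arXiv:2509.12907, 2025.

\bibitem{CCTT}
Jos\'e~A. Carrillo, Young-Pil Choi, Claudia Totzeck, and Oliver Tse.
\newblock An analytical framework for consensus-based global optimization method.
\newblock {\em Math. Models Methods Appl. Sci.}, 28(6):1037--1066, 2018.
\newblock Numbering as in arXiv:1602.00220.

\bibitem{CJLZ}
Jos\'e~A. Carrillo, Shi Jin, Lei Li, and Yuhua Zhu.
\newblock A consensus-based global optimization method for high dimensional machine learning problems.
\newblock {\em ESAIM Control Optim. Calc. Var.}, 27:S5, 2021.

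\bibitem{FKR}
Massimo Fornasier, Timo Klock, and Konstantin Riedl.
\newblock Consensus-based optimization methods converge globally.
\newblock {\em SIAM J. Optim.}, 34(3):2973--3004, 2024.

\bibitem{GHKV}
Nicolai Gerber, Franca Hoffmann, Dohyeon Kim, and Urbain Vaes.
\newblock Uniform-in-time propagation of chaos for consensus-based optimization.
\newblock arXiv:2505.08669, 2025.

\bibitem{HJK}
Seung-Yeal Ha, Shi Jin, and Doheon Kim.
\newblock Convergence of a first-order consensus-based global optimization algorithm.
\newblock {\em Math. Models Methods Appl. Sci.}, 30(12):2417--2444, 2020.

\bibitem{PTTM}
Ren\'e Pinnau, Claudia Totzeck, Oliver Tse, and Stephan Martin.
\newblock A consensus-based model for global optimization and its mean-field limit.
\newblock {\em Math. Models Methods Appl. Sci.}, 27(1):183--204, 2017.

\end{thebibliography}

\end{document}
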